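\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\be}{\mathbf e}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\gh}{g_{\mathrm{hom}}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The reduced model for rough ferromagnetic films]{A short derivation of the
reduced model for ferromagnetic films with periodically rough surfaces}
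\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Morini and Slastikov on the $\Gamma$-limit of the
micromagnetic energy of a thin film bounded by two periodic Lipschitz surfaces. A density
argument and a divergence-free correction remove all volume and lateral magnetic charges,
after which the effective anisotropy is obtained from one exact identity by dominated
convergence. The exchange energy is treated directly from the cell equation, without
two-scale compactness or approximation by smooth sphere-valued maps.
\end{abstract}

\maketitle

\section{Introduction}

The shape of a small ferromagnet selects preferred directions for its magnetization through
the stray field. In a very thin flat film this nonlocal effect reduces to a local penalty on
the normal component of the magnetization \cite{GJ}, and the same happens in thin curved shells
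\cite{Carbou,DMRS}. The picture changes if the faces of the film oscillate with amplitude and
period comparable to the thickness. The effective anisotropy then depends on the profiles, and
its easy axis may even be perpendicular to the film \cite{TMVS}.

The reduced model for this regime was rigorously derived by Morini and Slastikov \cite{MS}.
They proved compactness and $\Gamma$-convergence to a local two-dimensional energy, and found an
explicit integral formula for the anisotropy matrix. We know of no other proof of their theorem.
Related results concern local energies on films with oscillating profiles \cite{BFF}, local
energies of manifold-valued maps \cite{BM,ELTZ}, and the homogenization of the stray field in
perforated or composite bulk samples \cite{AD,Santugini}.

The larger part of the proof in \cite{MS} deals with the magnetostatic energy. As in \cite{KS},
this energy is split into the interactions between the charges in the volume, on the lateral
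boundary, and on the two faces. The interactions are examined one at a time, first for parallel
and then for general profiles, in nine lemmas and four propositions (we refer throughout to the
arXiv version). For the exchange energy, \cite{MS} uses an extension by repeated reflections, a
two-scale compactness theorem for scaled gradients from \cite{Neukamm}, a selection of tangential
correctors, and the density of smooth maps in $H^1(\omega;\Sp)$.

Our aim is to prove the same theorem, with the same hypotheses and the same formula, by a much
shorter argument. The main point is that the volume and lateral charges need not be estimated,
because they can be removed beforehand. The rescaled magnetostatic energies are uniformly bounded
quadratic forms on $L^2$. Hence we may drop the unit length constraint, assume that the limit
magnetization $v=(v',v_3)$ is smooth and compactly supported, and perturb it by any term that
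is small in $L^2$. We choose to extend it across the film as
\[
M(x)=v(x')-x_3\,\Div v'(x')\,\be_3 ,
\]
in the way the vertical velocity of an incompressible fluid is recovered in shallow water theory.
This field carries charge only on the two faces, and the sum of the two charge densities is
\emph{exactly} a planar divergence. Its energy is therefore an integral against integrable
kernels, with no remainder terms, and these kernels are the ones in the anisotropy matrix. As a
by-product, the magnetostatic energy converges under $L^2$ convergence alone, with no bound on
the exchange energy.

Several of the ingredients are borrowed. The $L^2$ bound on the stray field is classical; in
\cite{KS,MS} it serves to replace a magnetization by its vertical average. The subtraction of the
kernel $(|z'|^2+1)^{-1/2}$, followed by two integrations by parts, is taken from \cite{MS}, where
it produces boundary and divergence terms that are absent here. Our lower bound for the exchange
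energy is the usual duality form of Tartar's method of oscillating test functions, see
\cite{CD,JKO}. The upper bound projects a tangential perturbation onto the sphere, as in
\cite{AD,BM,MS}; we take the perturbation in product form, so that the construction applies
directly to $H^1$ maps. Compactness comes from flattening the film, a standard device for thin
domains \cite{HR}. No result of \cite{MS} is used. Apart from textbook facts on Sobolev spaces and
the Newtonian potential, we need only the weak convergence of a periodic function to its mean.

Section~\ref{sec2} contains the setting and the statement of Theorem~\ref{th:main}. The
magnetostatic energy is treated in Section~\ref{sub:mag} and the exchange energy in
Section~\ref{sub:ex}. In Section~\ref{sub:G} we prove compactness and conclude.

\section{Setting of the problem and statement of the main results}\label{sec2}

Points of $\R^3$ are written as $x=(x',x_3)$, the canonical basis is $\be_1,\be_2,\be_3$, and
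$Q:=(0,1)^2$. We fix $d>0$, a bounded open set $\omega\subset\R^2$ with Lipschitz boundary, and
$Q$-periodic Lipschitz functions $0<f_1<f_2$ on $\R^2$. We put
\[
h:=f_2-f_1,\qquad n_i:=(-\nabla f_i,1),\quad i=1,2 .
\]
The film, the rescaled film and the periodicity cell are, respectively,
\begin{align*}
V_\e&:=\{x:\ x'\in\omega,\ \e f_1(x'/\e)<x_3<\e f_2(x'/\e)\},\\
\Om_\e&:=\{x:\ x'\in\omega,\ f_1(x'/\e)<x_3<f_2(x'/\e)\},\\
Y&:=\{y:\ y'\in Q,\ f_1(y')<y_3<f_2(y')\}.
\end{align*}
Given $m\in L^2(\Om_\e;\R^3)$, set $M(x):=m(x',x_3/\e)$ and let $u\in\dot H^1(\R^3)$ be the
solution of
\begin{equation}\label{eq:u}
\Delta u=\Div(M\chi_{V_\e})\quad\text{in }\R^3 ,
\end{equation}
where $\dot H^1(\R^3)$ is the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla u\|_{L^2}$.
With the notation $\nabla_\e:=(\pa_1,\pa_2,\e^{-1}\pa_3)$, the rescaled micromagnetic energy of
$m\in H^1(\Om_\e;\Sp)$ is
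\[
E_\e(m):=d^2D_\e(m)+W_\e(m),\qquad
D_\e(m):=\int_{\Om_\e}|\nabla_\e m|^2\,dx,\quad
W_\e(m):=\frac1\e\int_{\R^3}|\nabla u|^2\,dx .
\]
The reduced energy of $m\in H^1(\omega;\Sp)$ is $E_0(m):=d^2D_0(m)+W_0(m)$, where
\[
D_0(m):=\int_\omega\gh(\nabla m)\,dx',\qquad W_0(m):=\int_\omega\Ah\,m\cdot m\,dx' .
\]
Here, for $\xi\in\M^{3\times2}$,
\begin{equation}\label{eq:ghom}
\gh(\xi):=\inf_{\phi\in H^1_\#(Y;\R^3)}\int_Y|(\xi|0)+\nabla\phi|^2\,dy ,
\end{equation}
where $(\xi|0)$ is $\xi$ completed by a zero third column, and $H^1_\#(Y)$ consists of the $H^1$
functions that are $Q$-periodic in $y'$. To define $\Ah$ we introduce the kernels
\begin{gather*}
k_{ij}(y',z'):=\frac1{\sqrt{|z'|^2+|f_j(y'+z')-f_i(y')|^2}},\qquad
k(z'):=\frac1{\sqrt{|z'|^2+1}},\\
H(z'):=\frac{I-\be_3\otimes\be_3}{(|z'|^2+1)^{3/2}}
-\frac{3(z',0)\otimes(z',0)}{(|z'|^2+1)^{5/2}}
=\begin{pmatrix}-\nabla^2k(z')&0\\0&0\end{pmatrix},
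\end{gather*}
and the matrices
\begin{align*}
A_{ij}&:=\frac1{4\pi}\int_Q\int_{\R^2}\bigl(k_{ij}(y',z')-k(z')\bigr)\,
n_i(y')\otimes n_j(y'+z')\,dz'dy',\\
A_0&:=\frac1{4\pi}\int_Q\int_{\R^2}h(y')\,h(y'+z')\,H(z')\,dz'dy' .
\end{align*}
The anisotropy matrix of \cite{MS} is
\begin{equation}\label{eq:Ahom}
\Ah:=A_{11}+A_{22}-2A_{12}+A_0 .
\end{equation}
All these integrals converge absolutely, because
\begin{equation}\label{eq:dom}
|k_{ij}(y',z')-k(z')|+|H(z')|\le\frac{C}{|z'|(1+|z'|^2)}\in L^1(\R^2).
\end{equation}
Indeed, for $|z'|\le1$ it suffices to note that $0<k_{ij},k\le1/|z'|$. For $|z'|\ge1$ one applies
the mean value theorem to $t\mapsto(|z'|^2+t)^{-1/2}$ and uses that $f_1,f_2$ are bounded.

\begin{theorem}[Morini--Slastikov \cite{MS}]\label{th:main}
As $\e\to0^+$, the energies $E_\e$ have the following properties.
\begin{itemize}
\item[i)] (Compactness) If $m_\e\in H^1(\Om_\e;\Sp)$ and $\sup_\e E_\e(m_\e)<+\infty$, then there
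is $m_0\in H^1(\omega;\Sp)$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\int_{\Om_\e}|m_\e(x)-m_0(x')|^2\,dx\to0 .
\end{equation}
\item[ii)] ($\Gamma$-liminf inequality) If $m_\e\in H^1(\Om_\e;\Sp)$ and $m_0\in H^1(\omega;\Sp)$
satisfy \eqref{eq:conv}, then $E_0(m_0)\le\liminf_{\e\to0}E_\e(m_\e)$.
\item[iii)] ($\Gamma$-limsup inequality) Every $m_0\in H^1(\omega;\Sp)$ admits a family
$m_\e\in H^1(\Om_\e;\Sp)$ satisfying \eqref{eq:conv} and $E_\e(m_\e)\to E_0(m_0)$.
\end{itemize}
\end{theorem}

As in \cite{MS}, the behavior of minimizers follows.

\begin{corollary}\label{cor:main}
If $m_\e$ minimizes $E_\e$, then \eqref{eq:conv} holds along a subsequence, with a limit $m_0$ that
on each connected component of $\omega$ is a constant minimizing $\Ah\,e\cdot e$ over $e\in\Sp$.
\end{corollary}

\section{Proofs of the results}\label{sec3}

Functions on $Q$ or on $Y$ are extended periodically in $y'$, and we write
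$b^\e(x'):=b(x'/\e)$ or $b^\e(x):=b(x'/\e,x_3)$, respectively. Constants $C$ do not depend on
$\e\in(0,1]$. We use the Riemann--Lebesgue lemma in the following form \cite[Theorem~2.6]{CD}:
if $1\le q\le\infty$, $1/q+1/q'=1$, $a\in L^{q'}(\omega)$ and $b\in L^q(Q)$, then
\begin{equation}\label{eq:RL}
\int_\omega a\,b^\e\,dx'\to\int_\omega a\,dx'\int_Qb\,dy' .
\end{equation}
If instead $b\in L^q(Y)$, we may apply \eqref{eq:RL} to its integral in $y_3$ and obtain
\begin{equation}\label{eq:RLY}
\int_{\Om_\e}a(x')\,b^\e(x)\,dx\to\int_\omega a\,dx'\int_Yb\,dy .
\end{equation}

\subsection{Study of the magnetostatic energy}\label{sub:mag}

We first compute the energy of a magnetization that has neither volume nor lateral charges.

\begin{lemma}\label{lm:exact}
Let $v=(v',v_3)\in C_c^\infty(\omega;\R^3)$, extended by zero to $\R^2$, and set
\[
v_\e(x):=v(x')-\e x_3\Div v'(x')\,\be_3,\qquad
\sigma_i:=v\cdot n_i^\e-\e f_i^\e\Div v',\qquad p:=h^\e v' .
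\]
Then $4\pi W_\e(v_\e)=\int_{\R^2}I_\e(z')\,dz'$, where
\begin{align*}
I_\e(z'):={}&\sum_{i,j=1}^2(-1)^{i+j}\int_\omega\bigl(k_{ij}(x'/\e,z')-k(z')\bigr)\,
\sigma_i(x')\,\sigma_j(x'+\e z')\,dx'\\
&-\int_\omega\nabla^2k(z')\,p(x')\cdot p(x'+\e z')\,dx' .
\end{align*}
\end{lemma}

\begin{proof}
The field associated with $v_\e$ in \eqref{eq:u} is $M=v-x_3(\Div v')\be_3$. It is divergence free
and vanishes near the lateral boundary of $V_\e$, and $M\cdot n_i^\e=\sigma_i$ on the graph of
$\e f_i^\e$. By the divergence theorem, for every $\zeta\in C_c^\infty(\R^3)$,
\[
\int_{\R^3}\nabla u\cdot\nabla\zeta\,dx=\int_{V_\e}M\cdot\nabla\zeta\,dx
=\sum_{i=1}^2(-1)^i\int_\omega\sigma_i(x')\,\zeta\bigl(x',\e f_i^\e(x')\bigr)\,dx'
=:\int\zeta\,d\mu .
\]
Thus $-\Delta u=\mu$, and with $N(x):=1/|x|$ we have Coulomb's formula
\begin{equation}\label{eq:coulomb}
4\pi\int_{\R^3}|\nabla u|^2\,dx=\iint N(x-y)\,d\mu(x)\,d\mu(y).
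\end{equation}
To justify it, let $\rho_\delta\ge0$ be radial mollifiers. Then $u*\rho_\delta$ is the Newtonian
potential of $\mu*\rho_\delta\in C_c^\infty(\R^3)$, so \eqref{eq:coulomb} holds with
$u*\rho_\delta$ and $N*\rho_\delta*\rho_\delta$ in place of $u$ and $N$. We can let $\delta\to0$ by
dominated convergence, since $0\le N*\rho_\delta*\rho_\delta\le N$ by superharmonicity, and
$\iint N(x-y)\,d|\mu|\,d|\mu|\le C\int_\omega\int_\omega|x'-y'|^{-1}dx'dy'<\infty$.

Inserting the definition of $\mu$ in \eqref{eq:coulomb} and substituting $y'=x'+\e z'$, we get
\[
4\pi W_\e(v_\e)=\sum_{i,j=1}^2(-1)^{i+j}\int_{\R^2}\int_\omega
k_{ij}(x'/\e,z')\,\sigma_i(x')\,\sigma_j(x'+\e z')\,dx'dz' .
\]
Now write $k_{ij}=(k_{ij}-k)+k$. The terms with $k_{ij}-k$ give the first line of $I_\e$. The
terms with $k$ involve only the net charge
\[
\sigma_1-\sigma_2=(\nabla h)^\e\cdot v'+\e h^\e\Div v'=\e\Div p .
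\]
In the variables $x',y'$ their sum is therefore
\[
\iint k\Bigl(\frac{y'-x'}\e\Bigr)\Div p(x')\,\Div p(y')\,dx'dy'
=-\frac1{\e^2}\iint(\nabla^2k)\Bigl(\frac{y'-x'}\e\Bigr)p(x')\cdot p(y')\,dx'dy' .
\]
Here we integrated by parts once in each variable, using that $p$ is Lipschitz with compact
support. Substituting $y'=x'+\e z'$ again gives the second line of $I_\e$.
\end{proof}

The lemma determines the limit of the magnetostatic energy along every $L^2$-convergent family.

\begin{proposition}\label{prop:mag}
If $m_\e\in L^2(\Om_\e;\R^3)$ and $m_0\in L^2(\omega;\R^3)$ satisfy \eqref{eq:conv}, then
$W_\e(m_\e)\to W_0(m_0)$.
\end{proposition}

\begin{proof}
Let $v$ and $v_\e$ be as in Lemma~\ref{lm:exact}. For fixed $z'$ we have, in $L^\infty(\omega)$,
\[
\sigma_j(x'+\e z')=v(x')\cdot n_j(x'/\e+z')+O(\e),\qquad
p(x'+\e z')=h(x'/\e+z')\,v'(x')+O(\e),
\]
and taking $z'=0$ gives the same expansions for $\sigma_i(x')$ and $p(x')$. Hence, for fixed
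$z'\ne0$,
\[
I_\e(z')=\int_\omega P(x'/\e,z')\,v(x')\cdot v(x')\,dx'+O(\e),
\]
where
\[
P(y',z'):=\sum_{i,j=1}^2(-1)^{i+j}\bigl(k_{ij}(y',z')-k(z')\bigr)\,n_i(y')\otimes n_j(y'+z')
+h(y')h(y'+z')H(z')
\]
is bounded and periodic in $y'$. By \eqref{eq:RL},
$I_\e(z')\to\int_\omega\int_QP(y',z')\,v\cdot v\,dy'dx'$. Since $\sigma_i$ and $p$ are bounded
uniformly in $\e$, \eqref{eq:dom} allows us to use dominated convergence in $z'$, and we obtain
\begin{equation}\label{eq:smooth}
W_\e(v_\e)\to\int_\omega(A_{11}+A_{22}-A_{12}-A_{21}+A_0)\,v\cdot v\,dx'=W_0(v).
\end{equation}
The last equality holds because $A_{21}=A_{12}^T$, by periodicity and the substitution
$(y',z')\mapsto(y'+z',-z')$.

We pass to the general case. Testing \eqref{eq:u} with $u$ gives
$\|\nabla u\|_{L^2(\R^3)}\le\|M\|_{L^2(V_\e)}$, that is, $W_\e(m)\le\|m\|^2$, where $\|\cdot\|$ is
the norm of $L^2(\Om_\e)$. As $u$ depends linearly on $m$, it follows that
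\[
|W_\e(m_\e)-W_\e(v_\e)|\le\bigl(\|m_\e\|+\|v_\e\|\bigr)\,\|m_\e-v_\e\| .
\]
Since $\|m_\e-m_0\|\to0$ and $\|v_\e-v\|\to0$, this and \eqref{eq:smooth} yield
\[
\limsup_{\e\to0}|W_\e(m_\e)-W_0(v)|
\le\|h\|_\infty\bigl(\|m_0\|_{L^2(\omega)}+\|v\|_{L^2(\omega)}\bigr)\|m_0-v\|_{L^2(\omega)} .
\]
It remains to let $v\to m_0$ in $L^2(\omega;\R^3)$, where $W_0$ is continuous.
\end{proof}

\begin{remark}[Parallel profiles]
If $h$ is constant, then $n_1=n_2=:n$ and $k_{11}=k_{22}$. Moreover $A_0=0$, because
$|\nabla k|\le|z'|^{-2}$ implies $\int_{\R^2}\nabla^2k\,dz'=0$. So \eqref{eq:Ahom} becomes the
formula given in \cite{MS} for this case,
\[
\Ah=\frac1{2\pi}\int_Q\int_{\R^2}(k_{11}-k_{12})(y',z')\,n(y')\otimes n(y'+z')\,dz'dy' .
\]
\end{remark}

\subsection{Study of the exchange energy}\label{sub:ex}

As for bulk composites \cite{AD}, the cell problem reduces to two scalar equations. The cell $Y$
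is a bi-Lipschitz image of a cube, so the Poincar\'e inequality and the Lax--Milgram theorem
provide $\vphi=(\vphi_1,\vphi_2)\in H^1_\#(Y;\R^2)$ such that the fields
$B_\alpha:=\be_\alpha+\nabla\vphi_\alpha$, $\alpha=1,2$, satisfy
\begin{equation}\label{eq:cell}
\int_YB_\alpha\cdot\nabla\phi\,dy=0\qquad\text{for all }\phi\in H^1_\#(Y).
\end{equation}
Let $B$ be the $2\times3$ matrix with rows $B_1,B_2$, and define $G\in\M^{2\times2}$ by
\begin{equation}\label{eq:G}
G_{\alpha\beta}:=\int_YB_\alpha\cdot B_\beta\,dy=\int_YB_{\alpha\beta}\,dy,
\qquad\alpha,\beta=1,2 .
\end{equation}
The second equality is \eqref{eq:cell} with $\phi=\vphi_\beta$. For $\xi\in\M^{3\times2}$, the rows
of $\xi B=(\xi|0)+\nabla(\xi\vphi)$ are orthogonal in $L^2(Y)$ to all periodic gradients. Hence
$\xi\vphi$ attains the infimum in \eqref{eq:ghom}, and
\begin{equation}\label{eq:quad}
\gh(\xi)=\int_Y|\xi B|^2\,dy=\xi G:\xi .
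\end{equation}

We begin with the lower bound.

\begin{proposition}\label{prop:liminf}
If $m_\e\in H^1(\Om_\e;\R^3)$ and $m_0\in H^1(\omega;\R^3)$ satisfy \eqref{eq:conv}, then
$\liminf_{\e\to0}D_\e(m_\e)\ge D_0(m_0)$.
\end{proposition}

\begin{proof}
Let $\zeta\in H^1(\Om_\e)$ vanish for $x'$ outside a compact subset of $\omega$, and extend it by
zero for $x'\notin\omega$. The locally finite sum $\phi(y):=\sum_{l\in\Z^2}\zeta(\e(y'+l),y_3)$
belongs to $H^1_\#(Y)$, so a change of variables and \eqref{eq:cell} give
\begin{equation}\label{eq:divfree}
\int_{\Om_\e}B_\alpha^\e\cdot\nabla_\e\zeta\,dx=\e\int_YB_\alpha\cdot\nabla\phi\,dy=0 .
\end{equation}
Fix $\Theta\in C_c^\infty(\omega;\M^{3\times2})$, with columns $\theta_1,\theta_2$. Choosing
$\zeta=\theta_\alpha\cdot m_\e$ in \eqref{eq:divfree} and summing over $\alpha$, we find
\[
\int_{\Om_\e}\nabla_\e m_\e:\Theta B^\e\,dx
=-\sum_{\alpha,\beta=1}^2\int_{\Om_\e}B_{\alpha\beta}^\e\;\pa_\beta\theta_\alpha\cdot m_\e\,dx .
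\]
The norms $\|B^\e\|_{L^2(\Om_\e)}$ stay bounded by \eqref{eq:RLY}, so on the right we may replace
$m_\e$ by $m_0$, up to an error that tends to zero. By \eqref{eq:RLY} and \eqref{eq:G}, the
right-hand side then converges to
\[
-\sum_{\alpha,\beta=1}^2G_{\alpha\beta}\int_\omega\pa_\beta\theta_\alpha\cdot m_0\,dx'
=\int_\omega\Theta G:\nabla m_0\,dx' .
\]
Also $\int_{\Om_\e}|\Theta B^\e|^2\,dx\to\int_\omega\Theta G:\Theta\,dx'$, by \eqref{eq:RLY} with
$q=1$. Integrating the inequality
$|\nabla_\e m_\e|^2\ge2\nabla_\e m_\e:\Theta B^\e-|\Theta B^\e|^2$, we conclude that
\[
\liminf_{\e\to0}D_\e(m_\e)\ge\int_\omega\bigl(2\,\Theta G:\nabla m_0-\Theta G:\Theta\bigr)\,dx' .
\]
Now let $\Theta\to\nabla m_0$ in $L^2(\omega)$ and recall \eqref{eq:quad}.
\end{proof}

The matching upper bound is the only place where the unit length constraint needs attention.

\begin{proposition}\label{prop:limsup}
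For every $m_0\in H^1(\omega;\Sp)$ there are $m_\e\in H^1(\Om_\e;\Sp)$ satisfying \eqref{eq:conv}
and $\limsup_{\e\to0}D_\e(m_\e)\le D_0(m_0)$.
\end{proposition}

\begin{proof}
Take $\Theta\in C_c^\infty(\omega;\M^{3\times2})$ and a bounded $\psi\in H^1_\#(Y;\R^2)$, and set
\[
Z:=(I-m_0\otimes m_0)\Theta,\qquad w_\e:=m_0+\e Z\psi^\e,\qquad m_\e:=\frac{w_\e}{|w_\e|} .
\]
Both $Z$ and $\psi^\e$ are in $H^1\cap L^\infty$. Hence $w_\e\in H^1(\Om_\e;\R^3)$, and
\[
\nabla_\e w_\e=(\nabla m_0|0)+Z(\nabla\psi)^\e+R_\e,\qquad
|R_\e|\le\e\|\psi\|_\infty|\nabla Z| ,
\]
so that $\|R_\e\|_{L^2(\Om_\e)}\to0$. The columns of $Z$ are orthogonal to $m_0$, so $|w_\e|\ge1$.
Thus $m_\e$ is the nearest point projection of $w_\e$ onto the closed unit ball. This projection
is $1$-Lipschitz, so $m_\e\in H^1(\Om_\e;\Sp)$, $|m_\e-m_0|\le C\e$ and
$|\nabla_\e m_\e|\le|\nabla_\e w_\e|$. We expand $|(\nabla m_0|0)+Z(\nabla\psi)^\e|^2$ and apply
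\eqref{eq:RLY} to the three resulting terms, with $q=\infty,2,1$ respectively. This gives
\begin{equation}\label{eq:upper}
\limsup_{\e\to0}D_\e(m_\e)
\le\int_\omega\int_Y\bigl|(\nabla m_0(x')|0)+Z(x')\nabla\psi(y)\bigr|^2\,dy\,dx' .
\end{equation}

Now let $\Theta\to\nabla m_0$ in $L^2(\omega)$, and let $\psi$ run through the componentwise
truncations of $\vphi$, so that $\nabla\psi\to\nabla\vphi$ in $L^2(Y)$. Since $|m_0|=1$, we have
$(I-m_0\otimes m_0)\nabla m_0=\nabla m_0$, and therefore $Z\to\nabla m_0$ in $L^2(\omega)$. The
factors $Z$ and $\nabla\psi$ depend on different variables, so
$Z\nabla\psi\to\nabla m_0\nabla\vphi$ in $L^2(\omega\times Y)$. By \eqref{eq:quad}, the right-hand
side of \eqref{eq:upper} tends to $D_0(m_0)$.

Consequently, for each integer $l\ge1$ there are a family $m_\e^l$ and a number $\e_l>0$ such that
$|m_\e^l-m_0|\le1/l$ and $D_\e(m_\e^l)\le D_0(m_0)+1/l$ for $\e\le\e_l$. We may assume that $\e_l$
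decreases strictly to $0$. The required family is $m_\e:=m_\e^l$ for $\e_{l+1}<\e\le\e_l$, and
$m_\e:=m_0$ for $\e>\e_1$.
\end{proof}

\subsection{$\Gamma$-convergence}\label{sub:G}

Only compactness is still missing.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m_\e$ be as in (i), and put $U:=\omega\times(0,1)$. The map
\[
\Phi_\e(x',t):=\bigl(x',f_1^\e(x')+t\,h^\e(x')\bigr)
\]
is bi-Lipschitz from $U$ onto $\Om_\e$, and its Jacobian $h^\e$ lies between $\min h>0$ and
$\max h$. By the chain rule, $\tilde m_\e:=m_\e\circ\Phi_\e$ satisfies
\begin{align*}
\pa_\alpha\tilde m_\e&=(\pa_\alpha m_\e)\circ\Phi_\e
+\bigl((\pa_\alpha f_1)^\e+t(\pa_\alpha h)^\e\bigr)\,(\e^{-1}\pa_3m_\e)\circ\Phi_\e,
\qquad\alpha=1,2,\\
\pa_t\tilde m_\e&=h^\e\,(\pa_3m_\e)\circ\Phi_\e .
\end{align*}
Hence
\[
\int_U\bigl(|\nabla_{x'}\tilde m_\e|^2+\e^{-2}|\pa_t\tilde m_\e|^2\bigr)\,dx'dt
\le C\,D_\e(m_\e)\le C .
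\]
By Rellich's theorem, a subsequence of $\tilde m_\e$ converges weakly in $H^1(U)$ and strongly in
$L^2(U)$. The limit $m_0$ has unit length and does not depend on $t$, so $m_0\in H^1(\omega;\Sp)$.
Finally,
\[
\int_{\Om_\e}|m_\e-m_0|^2\,dx=\int_Uh^\e\,|\tilde m_\e-m_0|^2\,dx'dt\to0 ,
\]
which proves (i).

Statement (ii) follows from Propositions~\ref{prop:mag} and~\ref{prop:liminf}. For (iii), take the
family of Proposition~\ref{prop:limsup}. It satisfies $D_\e(m_\e)\to D_0(m_0)$ by
Proposition~\ref{prop:liminf}, and $W_\e(m_\e)\to W_0(m_0)$ by Proposition~\ref{prop:mag}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $e\in\Sp$ minimize $\Ah\,e\cdot e$, and call the minimum $\lambda$. By minimality of $m_\e$ and
Proposition~\ref{prop:mag}, $E_\e(m_\e)\le W_\e(e)\to\lambda|\omega|$. Parts (i) and (ii) of the
theorem give a subsequence with a limit $m_0$ such that $E_0(m_0)\le\lambda|\omega|$. This forces
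$\Ah\,m_0\cdot m_0=\lambda$ and $\gh(\nabla m_0)=0$ almost everywhere. If $\gh(\xi)=0$, then
$\xi y'+\xi\vphi(y)$ is constant on $Y$ by \eqref{eq:quad}, and the periodicity of $\vphi$ gives
$\xi=0$. Therefore $\nabla m_0=0$.
\end{proof}

\end{document}
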